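\documentclass[aps,pra,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\qm}{\mathrm{qm}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\body}{\mathcal P}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Moving Shadows of Hilbert-Space Probabilities:\\
Sharp Gaps for One Context and One Knob}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At a fixed setting, classical, quantum, and merely admissible probabilities on one context fill the same simplex. A calibrated knob of bounded bandwidth separates them. Let the system respond to a rotation with harmonics of order at most \(n\), as a spin \(n/2\) does, and call a model classical if its hidden distributions obey the same bound and are turned by stochastic maps. The largest factor by which a quantum response curve violates a classical inequality is then of order \(\log\log n\) for two outcomes, and of order \(\sqrt{\log n}\) for \(n\) or more outcomes. Admissible curves, also known as rotation boxes, exceed the quantum ones by a factor of order \(\log n\) for any number of outcomes. Each rate is established by matching upper and lower bounds. At the other end of the scale, the Born map is onto the admissible curves exactly when \(n\le2\), which settles the open case of spin one with more than two outcomes. A single response curve can thus support an impossibility theorem, with a violation that is unbounded as the bandwidth grows.
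\end{abstract}

\maketitle

\section{Introduction}

One photograph of a sundial says little about the rod that casts the shadow.
A record of the whole day says more, because the light moves in a known way.
It says more still if one knows how fine a detail the light can resolve, for
then certain motions of the shadow are ruled out.  The same question can be
asked of detector clicks.  How much does the motion of one probability vector
reveal about the theory that generates it?

Svozil calls the click statistics of a context its operational
shadow~\cite{svozil}.  He shows that at a fixed setting the Born map is onto
the probability simplex, and that two contexts which agree on their shared
atoms have a classical joint model.  A calibrated knob turns the shadow into
a response curve.  In his analysis such a curve tells particular response
laws apart, but gives no impossibility theorem without further assumptions.
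The classical, quantum, and admissible bodies come apart only for a web of
contexts, such as the pentagon.

The further assumption used here is a bandwidth.  A spin \(J\) responds to a
rotation with harmonics of order at most \(n=2J\), whichever detector is
used.  Curves subject only to this restriction were studied by Garner, Krumm,
and M\"uller~\cite{garner} and, under the name of rotation boxes, by Aloy,
Galley, Jones, Ludescher, and M\"uller~\cite{aloy}.  The latter authors
proved that all such curves are quantum for \(n\le1\), and for \(n=2\) with
two outcomes; they left \(n=2\) with more outcomes open.  They also found
nonquantum curves for every \(n\ge3\).  Their inequality for \(n=3\) has
quantum value \(1/\sqrt3\) and admissible value \(5/8\), a ratio of about
\(1.08\).

This article proceeds in three steps.  It first identifies the classical body
of a knob with bandwidth \(n\), allowing an arbitrary hidden-variable space.
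It then completes the picture at small bandwidth.  The main result,
Proposition~\ref{prop:main}, gives the order of growth of the gaps between
the three bodies.  Quantum curves exceed classical ones by \(\log\log n\)
with two outcomes and by \(\sqrt{\log n}\) with many.  Admissible curves
exceed both by \(\log n\).

The bandwidth is a promise about the system, comparable to a bound on its
dimension, and one curve cannot verify it.  Some such promise is needed: we
shall see that without either the bandwidth or the calibration, every
admissible curve has a classical model.

\section{One knob: classical, quantum, and admissible bodies}

The knob is an angle \(\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z\) acting on
the preparation, and the context has \(d\ge2\) outcomes.  Integrals over
\(\mathbb T\), the norms \(\|g\|_p\), and convolutions \(f*g\) use normalized
arc length.  We write \(\hat g(k)=\int g(\theta)e^{-ik\theta}\,d\theta\).
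Polynomials are trigonometric.  The spectrum of a polynomial is the support
of \(\hat g\), and \(g\) is analytic if its spectrum is nonnegative.  By the
Fej\'er--Riesz theorem, a nonnegative polynomial of degree at most \(n\)
equals \(|x|^2\) for some \(x\) with spectrum in \([0,n]\).  Let
\(\mathcal D_n\) be the set of these polynomials that have mean one.  Inner
products are antilinear in the first argument.

The \emph{admissible body} \(\body_\adm\) consists of all curves
\begin{equation}
 R=(R_1,\ldots,R_d):\mathbb T\longrightarrow\Delta_{d-1}
\end{equation}
whose components are polynomials of degree at most \(n\).

The \emph{quantum body} \(\body_\qm\) consists of the Born curves
\begin{equation}
 R_a(\theta)=\langle\psi_\theta,P_a\psi_\theta\rangle,\quad
 \psi_\theta=e^{i\theta G}\psi=\sum_{j=0}^n e^{ij\theta}u_j .
 \label{eq:born}
\end{equation}
Here \(\psi\) is a unit vector in a finite-dimensional Hilbert space, the
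\(P_a\) are orthogonal projectors with sum \(1\), and \(G\) is Hermitian with
eigenvalues in \(\{0,\ldots,n\}\).  The components \(u_j\) are mutually
orthogonal, and \(\sum_j\|u_j\|^2=1\).  These two bodies are the general and
quantum spin-\(n/2\) sets of Ref.~\cite{aloy}.

As in that reference, Fej\'er--Riesz puts every admissible curve in the form
\begin{equation}
 R_a(\theta)=\sum_{j,k=0}^n (X_a)_{jk}\,e^{i(k-j)\theta},
 \qquad X_a\succeq0 .
 \label{eq:gram}
\end{equation}
The curve is quantum precisely when the \(X_a\) can be chosen with a
\emph{diagonal sum}.  For a Born curve, take
\((X_a)_{jk}=\langle u_j,P_au_k\rangle\).  Conversely, realize each \(X_a\)
as the Gram matrix of vectors \(u_{j,a}\), put \(u_j=\bigoplus_a u_{j,a}\),
and let \(P_a\) project on the \(a\)th summand.  The \(u_j\) are orthogonal,
so one may set \(Gu_j=ju_j\), and \(G=0\) on their complement.  This
description shows that \(\body_\qm\) is compact and convex, and that mixed
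states and unsharp measurements add nothing to it.

A \emph{classical model} consists of probability measures \(\mu_\theta\) on a
measurable space \(\Lambda\) and measurable responses \(\xi_a\ge0\) with
\(\sum_a\xi_a=1\).  Its curve is \(R_a(\theta)=\int\xi_a\,d\mu_\theta\).  Two
conditions are imposed.
\begin{enumerate}
\item[(B)] \emph{Bandwidth.}  For every measurable \(S\subset\Lambda\), the
function \(\mu_\theta(S)\) is a polynomial of degree at most \(n\).
\item[(C)] \emph{Calibration.}  For every angle \(\varphi\) there is a Markov
kernel that maps \(\mu_\theta\) to \(\mu_{\theta+\varphi}\) for all
\(\theta\).
\end{enumerate}
The \emph{classical body} \(\body_\cl\) is the closure of the set of these
curves.  It is convex, because models can be mixed on a disjoint union.

Condition (C) says that a turn by \(\varphi\) is one process, which does not
know the previous position of the knob.  Condition (B) is preparation
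noncontextuality in the sense of Spekkens~\cite{spekkens}.  To see this, take
\(2n+1\) equally spaced angles \(\theta_r\).  Every polynomial of degree at
most \(n\) obeys \(g(\theta)=\sum_r c_r(\theta)g(\theta_r)\), where the
\(c_r\) are real polynomials of degree \(n\), with sum \(1\) and mean
\(1/(2n+1)\).  Moving the negative terms to the left and normalizing gives
two mixtures of settings that no detector of bandwidth \(n\) distinguishes.
They have the same hidden distribution exactly when
\begin{equation}
 \mu_\theta=\sum_r c_r(\theta)\,\mu_{\theta_r},
 \label{eq:interpolation}
\end{equation}
and this identity for all \(\theta\) is equivalent to (B).  A related passage
from noncontextuality to bandwidth, for measurements, is made by {\AA}sljung
and Grabarczyk~\cite{asljung}.  Lostaglio has derived a contextuality test
from linear response~\cite{lostaglio}.

Neither condition can be dropped.  Without (B), any admissible \(R\) is
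reproduced by \(\Lambda=\mathbb T\), \(\mu_\theta=\delta_\theta\), and
\(\xi_a=R_a\).  Without (C), it is reproduced by \(\Lambda=\{1,\ldots,d\}\)
and \(\mu_\theta=R(\theta)\).

\subsection{Separating inequalities}

A \emph{witness} is a tuple \(f=(f_1,\ldots,f_d)\) of real polynomials of
degree at most \(n\), and its score is
\begin{equation}
 W_f(R)=\sum_a\int f_aR_a\,d\theta .
\end{equation}
Every linear functional of admissible curves has this form.  The integrand
has degree at most \(2n\), so the score is an average over the \(2n+1\)
settings \(\theta_r\).  For a Born curve,
\begin{equation}
 W_f(R)=\sum_a\sum_{j,k}\hat f_a(j-k)\langle u_j,P_au_k\rangle .
 \label{eq:quantum-score}
\end{equation}

\begin{proposition}
\label{prop:classical}
For every witness,
\begin{equation}
 \max_{R\in\body_\cl}W_f(R)
 =\max_{m\in\mathcal D_n}\int\max_a\,(f_a*m)\,d\varphi .
 \label{eq:classical-score}
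\end{equation}
Moreover, \(\body_\cl\subseteq\body_\qm\subseteq\body_\adm\).
\end{proposition}

\begin{proof}
Given a classical model, let \(\nu\) be the average of the
\(\mu_{\theta_r}\).  By Eq.~\eqref{eq:interpolation}, \(\mu_\theta\) has a
density \(m_\lambda(-\theta)\) with respect to \(\nu\), where \(m_\lambda\)
is a polynomial of degree at most \(n\) and mean one.  For almost every
\(\lambda\) it is nonnegative on a countable dense set of angles, so
\(m_\lambda\in\mathcal D_n\).

By (C), \(\mu_\theta\) is the image of \(\mu_{\theta-\varphi}\) under a
kernel independent of \(\theta\).  Composing the responses with this kernel
gives responses \(\xi_a'\) with
\(R_a(\theta)=\int\xi_a'\,d\mu_{\theta-\varphi}\).  Hence, for every
\(\varphi\),
\begin{align*}
 W_f(R)&=\int\sum_a\xi'_a(\lambda)(f_a*m_\lambda)(\varphi)\,d\nu\\
 &\le\int\max_a\,(f_a*m_\lambda)(\varphi)\,d\nu .
\end{align*}
Averaging the last expression over \(\varphi\) proves the upper bound.

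For the converse take \(\Lambda=\mathbb T\), give \(\mu_\theta\) the density
\(m(\lambda-\theta)\), and let the knob act by rotation.  The score is
\(\sum_a\int\xi_a\,(f_a*m)\), and a response that selects a maximizing \(a\)
attains the bound.  Write \(m(-\theta)=|\sum_jx_je^{ij\theta}|^2\).  The
curve then has the form~\eqref{eq:gram} with
\[
 (X_a)_{jk}=\bar x_jx_k\int\xi_a(\lambda)e^{i(j-k)\lambda}\,d\lambda .
\]
These are Gram matrices with a diagonal sum.  Every classical maximum is
therefore attained in the compact convex set \(\body_\qm\), and separation
gives the first inclusion.  The second is immediate.
\end{proof}

For two outcomes it is convenient to use the correlation \(E=R_1-R_2\).
Applied to the witness \((f,-f)\), the proposition gives
\begin{equation}
 \max_{\body_\cl}\int fE\,d\theta=\max_{m\in\mathcal D_n}\|f*m\|_1 .
 \label{eq:binary-classical}
\end{equation}

\section{Small bandwidth}

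At \(n=0\) the knob does nothing and all three bodies are the simplex.  This
is the static situation of Ref.~\cite{svozil}.  Surjectivity of the Born map
survives for exactly two more values of \(n\).

\begin{proposition}
\label{prop:onto}
For every \(d\ge2\), one has \(\body_\qm=\body_\adm\) if and only if
\(n\le2\).
\end{proposition}

\begin{proof}
Write an admissible curve as in Eq.~\eqref{eq:gram}, and let
\(S=\sum_aX_a\).  For \(n\le1\), normalization already makes \(S\) diagonal.
For \(n=2\) it gives
\[
 S_{02}=0,\qquad S_{01}+S_{12}=0 .
\]
Define \((X'_a)_{jk}=(X_a)_{2-k,2-j}\).  This is a transposition followed by
a reversal of the basis, so \(X_a'\succeq0\).  It preserves each diagonal
sum, so \(X'_a\) also represents \(R_a\).  The operation exchanges the
entries \(01\) and \(12\) and fixes \(02\).  The matrices \((X_a+X'_a)/2\)
therefore have a diagonal sum, and the curve is quantum.

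For each \(n\ge3\), Ref.~\cite{aloy} gives an admissible two-outcome curve
that is not quantum.  It remains so when outcomes of probability zero are
added.
\end{proof}

The new part of this proposition is \(n=2\) with \(d>2\).  The classical body
falls behind earlier, as soon as the knob does anything at all.

\begin{proposition}
\label{prop:malus}
Let \(n\ge1\) and \(0\le v\le1\).  The Malus curve
\(E(\theta)=v\cos n\theta\) is quantum.  It is classical if and only if
\(v\le2/\pi\).
\end{proposition}

\begin{proof}
A qubit with \(G=\operatorname{diag}(0,n)\) realizes the curve.  For
\(f=\cos n\theta\) one has \(\int fE=v/2\).  If
\(m=|\sum_jx_je^{ij\theta}|^2\in\mathcal D_n\), then
\[
 \|f*m\|_1=\frac2\pi|\hat m(n)|=\frac2\pi|x_0x_n|\le\frac1\pi .
\]
So Eq.~\eqref{eq:binary-classical} forces \(v\le2/\pi\).  The rotating
density \(m=1+\cos n\theta\), read out by the sign of \(\cos n\lambda\),
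attains \(2/\pi\).  Mixing it with a fair coin gives all smaller values.
\end{proof}

The number \(2/\pi\) is familiar from steering with equatorial qubit
measurements~\cite{jones-wiseman}, and generalized contextuality of a qubit
goes back to Ref.~\cite{spekkens}.  What remains is to find how far the
bodies can move apart.

\section{Large bandwidth and sharp gaps}

For each of the three bodies, let
\begin{equation}
 w_B(f)=\max_{\body_B}W_f-\min_{\body_B}W_f
\end{equation}
be its width in the direction \(f\).  The \emph{gap} \(\Gamma_{n,d}(A|B)\) is
the least number \(\Gamma\) such that \(w_A(f)\le\Gamma w_B(f)\) for all
witnesses.  It is the counterpart of the largest violation of a Bell
inequality~\cite{junge}.

For \(d=2\), write \(f\) for the witness \((f,0)\).  Each body is symmetric
under \(E\mapsto-E\), so
\begin{equation}
 w_B(f)=\max_{\body_B}\int fE\,d\theta .
\end{equation}
Hence \(1/\Gamma_{n,2}(A|B)\) is a critical visibility.  It is the largest
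\(v\) such that \(vE\) lies in \(\body_B\) for every \(E\) in \(\body_A\).

Below, \(\lesssim\) and \(\asymp\) denote inequality and equality up to
absolute constant factors.  These never depend on \(n\), \(d\), or \(f\).

\begin{proposition}[Main result]
\label{prop:main}
For all \(n\ge3\),
\begin{align}
 \Gamma_{n,2}(\qm|\cl)&\asymp\log\log n,
 \label{eq:gap-binary}\\
 \Gamma_{n,d}(\qm|\cl)&\asymp\sqrt{\log n}\quad(d\ge n),
 \label{eq:gap-many}
\end{align}
and, for every \(d\ge2\),
\begin{equation}
 \Gamma_{n,d}(\adm|\qm)\asymp\Gamma_{n,d}(\adm|\cl)\asymp\log n .
 \label{eq:gap-admissible}
\end{equation}
The upper bound in Eq.~\eqref{eq:gap-many} holds for every \(d\ge2\).
\end{proposition}

The rest of this section proves the upper bounds.
Section~\ref{sec:curves} proves the lower bounds.

\subsection{What the classical width controls}

For \(N\ge1\) the Fej\'er and de la Vall\'ee Poussin kernels are
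\begin{align}
 F_N(\theta)&=\sum_{|k|<N}\Bigl(1-\frac{|k|}N\Bigr)e^{ik\theta}\ge0,\\
 V_N(\theta)&=(1+2\cos N\theta)F_N(\theta),
\end{align}
and we put \(V_0=1\).  Thus \(\|V_N\|_1\le3\) and \(\hat V_N(k)=1\) for
\(|k|\le N\).  For \(N\ge1\), the spectrum of \(V_N\) lies in \((-2N,2N)\).

Subtracting \(f_d\) from every component of a witness changes no width, so in
this section assume \(f_d=0\).  Then
\[
 \max_a|f_a*m|\le\max_a(f_a*m)+\max_a(-f_a*m),
\]
and Proposition~\ref{prop:classical} gives
\(\int\max_a|f_a*m|\le w_\cl(f)\) for \(m\in\mathcal D_n\).

Let \(g\) be real of degree at most \(n\).  Since \(g=V_n*g\), it is bounded
in modulus by \(g^\ast=3F_n*|g|\).  The polynomials \((g^\ast\pm g)/2\) are
nonnegative and have degree at most \(n\).  Their difference is \(g\), and
their means add up to \(3\|g\|_1\).  Treating real and imaginary parts
separately, we obtain
\begin{equation}
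 \int\max_a|f_a*g|\,d\theta\le6\,w_\cl(f)\,\|g\|_1
 \label{eq:control}
\end{equation}
for every complex polynomial \(g\) of degree at most \(n\).

Take for \(g\) the Dirichlet kernel \(\sum_{|k|\le n}e^{ik\theta}\), whose
norm is \(\lesssim\log n\).  Every admissible curve then satisfies
\[
 |W_f(R)|\le\int\max_a|f_a|\,d\theta\lesssim w_\cl(f)\log n .
\]
Since \(w_\cl\le w_\qm\), this proves both upper bounds in
Eq.~\eqref{eq:gap-admissible}.

\subsection{Any number of outcomes}

For Born curves, the Dirichlet kernel can be replaced by kernels of bounded
norm, each adapted to a block of the sum~\eqref{eq:quantum-score}.  Define
the \emph{level} of \(j\in\{0,\ldots,n\}\) by
\begin{equation}
 \ell(j)=\bigl\lfloor\log_2\bigl(1+\min(j,n-j)\bigr)\bigr\rfloor .
\end{equation}
There are at most \(1+\log_2n\) levels.  Fix a level \(p\), put
\(r=\lfloor(2^p-1)/2\rfloor\), and call a nonempty set of at most \(r+1\)
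consecutive indices a \emph{piece}.  Each of the sets \(\{\ell=p\}\),
\(\{\ell<p\}\), and \(\{\ell\le p\}\) consists of at most two intervals with
at most \(2^{p+1}\) indices each.  Because \(r+1\ge2^{p-1}\), each set splits
into at most eight pieces.

Let \(I\) and \(J\) be pieces with \(I\subset\{\ell\ge p\}\), and set
\begin{equation}
 g_{IJ}=e^{ic\theta}V_r,\qquad c=\min I-\min J .
 \label{eq:window}
\end{equation}
Then \(|c|\le n-(2^p-1)\le n-2r\), so \(g_{IJ}\) has degree at most \(n\).
Also \(\hat g_{IJ}(j-k)=1\) on \(I\times J\).  For any vectors \(u_j,v_k\)
and any polynomial \(h\), it follows that
\begin{equation}
 \sum_{j\in I,\,k\in J}\hat h(j-k)\langle u_j,v_k\rangle
 =\int(h*g_{IJ})\langle u_I,v_J\rangle\,d\theta,
 \label{eq:piece}
\end{equation}
where \(u_I(\theta)=\sum_{j\in I}e^{ij\theta}u_j\), and likewise for \(v_J\).

For a Born curve let \(\alpha_p^2=\sum_{\ell(j)=p}\|u_j\|^2\).  If
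\(I\subset\{\ell=p\}\), then
\[
 \sum_a|\langle u_I,P_au_J\rangle|\le\|u_I\|\,\|u_J\|\le\alpha_p
\]
at every angle.  Apply Eq.~\eqref{eq:piece} with \(h=f_a\) and
\(v_k=P_au_k\), sum over \(a\), and use Eq.~\eqref{eq:control}.  The block
\(I\times J\) contributes at most \(18\,w_\cl(f)\,\alpha_p\) in modulus to
the score.

The pairs with \(\ell(j)=p\ge\ell(k)\) split into at most \(64\) such blocks.
So do the pairs with \(\ell(j)=p>\ell(k)\), whose complex conjugates account
for the remaining terms of the score.  Since \(\sum_p\alpha_p^2=1\),
\begin{equation}
 |W_f(R)|\lesssim w_\cl(f)\sum_p\alpha_p
 \lesssim w_\cl(f)\sqrt{\log n}.
\end{equation}
This is the upper bound in Eq.~\eqref{eq:gap-many}.

\subsection{Two outcomes}

With two outcomes, all levels above a cut can be estimated together.  We use
the Schur multiplier norm of a matrix in the form
\begin{equation}
 \|T\|_S=\sup\Bigl|\sum_{j,k}T_{jk}\langle u_j,v_k\rangle\Bigr| .
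\end{equation}
The supremum is over orthogonal families \((u_j)\) and orthogonal families
\((v_k)\) with \(\sum\|u_j\|^2\le1\) and \(\sum\|v_k\|^2\le1\).  This norm is
unchanged by transposition, conjugation, and permutations of rows or columns.
It does not increase on passing to a submatrix.  Two further facts follow
from the Cauchy--Schwarz inequality.
\begin{enumerate}
\item[(i)] If \(T\) is supported on blocks with disjoint row sets and
disjoint column sets, then \(\|T\|_S\) is at most the largest norm of a
block.
\item[(ii)] If \(T_{jk}=\int a_jb_k\,d\sigma\) for a positive measure
\(\sigma\), then
\(\|T\|_S\le\max_j\|a_j\|_{L^2(\sigma)}\max_k\|b_k\|_{L^2(\sigma)}\).
\end{enumerate}
For (ii), write the sum as
\(\int\langle\sum_j\bar a_ju_j,\sum_kb_kv_k\rangle\,d\sigma\).

Let \(T_f=(\hat f(j-k))_{j,k=0}^n\).  The operator \(P_1-P_2\) is unitary, so
the vectors \(v_k=(P_1-P_2)u_k\) are orthogonal, and
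\begin{equation}
 w_\qm(f)\le\|T_f\|_S .
 \label{eq:schur}
\end{equation}

Let \(T^{(p)}\) be the submatrix of \(T_f\) with rows \(\{\ell\ge p\}\) and
columns \(\{\ell\le p\}\).  The key estimate is
\begin{equation}
 \|T^{(p)}\|_S\lesssim w_\cl(f).
 \label{eq:cut}
\end{equation}
To prove it, fix one of the at most eight column pieces \(J\).  Split the
rows into pieces \(I_s\), and write \(g_s=g_{I_sJ}\).  The vectors
\(u_{I_s}(\theta)\) are orthogonal, their norms \(\beta_s\) do not depend on
\(\theta\), and \(\sum_s\beta_s^2\le1\).  By Eq.~\eqref{eq:piece}, the
columns \(J\) contribute in modulus at most
\begin{align*}
 \int\Bigl(\sum_s\beta_s^2|f*g_s|^2\Bigr)^{1/2}
 &\le\sqrt3\;\mathbb E\Bigl\|f*\sum_s\epsilon_s\beta_sg_s\Bigr\|_1\\
 &\lesssim w_\cl(f)\,\mathbb E\Bigl\|\sum_s\epsilon_s\beta_sg_s\Bigr\|_1 .
\end{align*}
Here the \(\epsilon_s\) are independent uniform signs.  The first step is
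Khintchine's inequality and the second is Eq.~\eqref{eq:control}.  All the
\(g_s\) have the same modulus \(|V_r|\), so
\(\mathbb E|\sum_s\epsilon_s\beta_sg_s|\le|V_r|\) pointwise.  The last
expectation is thus at most \(3\), which proves Eq.~\eqref{eq:cut}.

Now write the levels in binary, using \(t\lesssim\log\log n\) digits.  The
entries with \(\ell(j)=\ell(k)\) form a block-diagonal matrix.  Sort the
entries with \(\ell(j)>\ell(k)\) into \(t\) classes, according to the leading
digit at which the two levels differ.  Within a class, the entries with a
given common prefix form a submatrix of some \(T^{(p)}\).  Different prefixes
give disjoint row sets and disjoint column sets.  By (i) and
Eq.~\eqref{eq:cut}, the block-diagonal part and each class have norm
\(\lesssim w_\cl(f)\).  The entries with \(\ell(j)<\ell(k)\) follow by taking
adjoints.  Therefore
\begin{equation}
 \|T_f\|_S\lesssim w_\cl(f)\log\log n,
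 \label{eq:schur-bound}
\end{equation}
which gives the upper bound in Eq.~\eqref{eq:gap-binary}.

The binary splitting of a triangle is the standard device behind the
Rademacher--Menshov inequality and the estimate of the triangular
projection~\cite{kwapien}.  Summing in \(\ell^2\) over frequency windows of
equal length is familiar from Fefferman's multiplier condition~\cite{sledd}.

\section{Curves that attain the gaps}
\label{sec:curves}

The gaps in Proposition~\ref{prop:main} are at least one, so we may take
\(n\) large.  They are nondecreasing in \(d\), because repeating a component
of a witness changes no width.

All three witnesses are built at the edge of the band.  Given an analytic
polynomial \(H\) of degree less than \(n\), set
\begin{equation}
 f=2\Real\bigl(e^{-in\theta}H\bigr).
 \label{eq:edge}
\end{equation}
Then \(f\) has mean zero, and \(\hat f(s-n)=\hat H(s)\) for \(0\le s<n\).
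For \(m\in\mathcal D_n\),
\begin{equation}
 |f*m|\le2|H*\tilde m|,\qquad \tilde m=e^{in\theta}m .
 \label{eq:edge-classical}
\end{equation}
By Fej\'er--Riesz, \(\tilde m=xy\) with analytic polynomials \(x\) and
\(y=e^{in\theta}\bar x\), where \(\|x\|_2=\|y\|_2=1\).

\subsection{Quantum beyond classical, with two outcomes}

We use Stein's multiplier theorem for the Hardy space
\(H^1\)~\cite{stein}.  If \(|\hat H(s)|\) and
\((s+1)|\hat H(s+1)-\hat H(s)|\) are at most \(C\) for all \(s\ge0\), then
\(\|H*g\|_1\lesssim C\|g\|_1\) for every analytic polynomial \(g\).

Let \(M\) be the largest integer with \(4^{2M+1}\le n\).  Put
\[
 \hat H(s)=(-1)^\kappa\quad
 (4^\kappa\le s\le2\cdot4^\kappa,\ \ 1\le\kappa\le2M).
\]
Put \(\hat H(s)=0\) for \(s\le0\) and for \(s\ge4^{2M+1}\), and interpolate
linearly on the remaining intervals.  Stein's condition holds with \(C=4\).
Equations~\eqref{eq:binary-classical} and~\eqref{eq:edge-classical} give
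\(w_\cl(f)\lesssim1\).

On \(\mathbb C^M\oplus\mathbb C^M\), let \(G\) be diagonal, with entries
\(4^{2p-1}\) on the first summand and \(n-4^{2l}\) on the second, where
\(1\le p,l\le M\).  Let all entries of \(\psi\) equal \((2M)^{-1/2}\).
Measure the effects \((1\pm A)/2\), where
\begin{equation}
 A=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad
 B_{pl}=\frac1{\pi(l-p+\frac12)} .
\end{equation}
They are positive, because \(B\) is a finite section of multiplication by the
unimodular function \(-ie^{i\theta/2}\), \(0\le\theta<2\pi\), in the Fourier
basis.  The resulting correlation is
\begin{equation}
 E(\theta)=\frac1M\sum_{p,l}B_{pl}
 \cos\bigl[(n-4^{2p-1}-4^{2l})\theta\bigr].
\end{equation}
Now \(\hat H(4^{2p-1}+4^{2l})=(-1)^{\max(2p-1,2l)}\) is the sign of
\(B_{pl}\).  For fixed \(l\), the \(j\)th smallest of the numbers
\(|l-p+\frac12|\) is at most \(j\).  Hence
\begin{equation}
 \int fE\,d\theta=\frac1M\sum_{p,l}|B_{pl}|
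 \ge\frac1\pi\sum_{j=1}^M\frac1j .
\end{equation}
Since \(M\asymp\log n\), Eq.~\eqref{eq:gap-binary} is proved.

This gap has a counterpart in harmonic analysis.  Peller asked whether every
bounded multiplier of \(H^1\) gives a Hankel Schur
multiplier~\cite{peller}, and Lust-Piquard showed that it need
not~\cite{lust-piquard}; see also Ref.~\cite{aleksandrov}.  The mechanism
just used, in which signs on dyadic blocks produce a triangular projection,
is taken from that literature~\cite{haagerup-pisier,ricard}.  The
bound~\eqref{eq:schur-bound} shows that no other mechanism does better.
Indeed, let \(H\) have degree \(N\ge3\) and take \(n=2N+1\).  The Hankel
matrix \((\hat H(j+k))_{j,k=0}^N\) is a corner of \(T_f\) with its columns
reversed.  Its Schur norm therefore exceeds the norm of the multiplier on
\(H^1\) by a factor \(\lesssim\log\log N\).

\subsection{Quantum beyond classical, with many outcomes}

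A large context can test a whole orthonormal family of patterns at once.  To
keep the classical score small, the patterns must correlate poorly with every
localized function.  For signs \(\epsilon_r\), \(r\in\mathbb Z_N\), define
\begin{equation}
 \mathcal M_Ng(\theta)=\max_{\zeta^N=1}
 \Bigl|\frac1N\sum_{r\in\mathbb Z_N}\epsilon_r\zeta^r
 g\Bigl(\theta-\frac{2\pi r}N\Bigr)\Bigr| .
\end{equation}
A supremum over modulations also occurs in Pisier's shift-bounded
multipliers~\cite{pisier}.  We remove it by the van der Corput argument used
for uniform Wiener--Wintner averages~\cite{bourgain}.

\begin{proposition}
\label{prop:signs}
Let \(N\ge2\) be a power of two.  The signs can be chosen so that, for every
power of two \(q\) with \(1\le q\le N/2\) and every continuous \(g\),
\begin{equation}
 \|\mathcal M_Ng\|_1\le\frac7{q^{1/16}}
 \int\Bigl[\frac1q\sum_{t=0}^{q-1}
 \Bigl|g\Bigl(\theta+\frac{2\pi t}N\Bigr)\Bigr|^2\Bigr]^{1/2}d\theta .
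 \label{eq:maximal}
\end{equation}
\end{proposition}

\begin{proof}
Choose the signs independently and uniformly, and put
\[
 S_q=\frac1{N^2}\sum_{r,r'\in\mathbb Z_N}\;\max_{|z|=1}
 \Bigl|\sum_{t=0}^{q-1}\epsilon_{r-t}\epsilon_{r'-t}z^t\Bigr| .
\]
For \(r\ne r'\), the signs \(\eta_t=\epsilon_{r-t}\epsilon_{r'-t}\),
\(0\le t<q\), are independent and uniform.  Otherwise their product over some
nonempty set of \(t\) would be constant, and that set would be invariant
under translation by \(r-r'\).  Every nontrivial subgroup of \(\mathbb Z_N\)
contains \(N/2\), so this is impossible for \(q\le N/2\).  Now
\[
 \Bigl|\sum_t\eta_tz^t\Bigr|^2
 \le q+2\sum_{s=1}^{q-1}\Bigl|\sum_{t=0}^{q-1-s}\eta_t\eta_{t+s}\Bigr|,
\]
and each inner sum has mean square at most \(q\).  Consequently
\(\mathbb ES_q\le q/N+\sqrt3\,q^{3/4}\le3q^{3/4}\).  Summation over the
powers of two gives
\[
 \mathbb E\sum_q q^{-7/8}S_q\le\frac3{1-2^{-1/8}}<37 .
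\]
Fix signs for which \(S_q\le37q^{7/8}\) for all these \(q\).

For fixed \(\theta\) write \(\gamma_t=g(\theta+2\pi t/N)\).  Then
\[
 \mathcal M_Ng\Bigl(\theta+\frac{2\pi r}N\Bigr)
 =\frac1N\max_{\zeta^N=1}
 \Bigl|\sum_{t\in\mathbb Z_N}\epsilon_{r-t}\zeta^{t}\gamma_t\Bigr| .
\]
Split the sum into \(N/q\) arcs of \(q\) consecutive residues.  For the arc
\(0\le t<q\), the maximum equals \(\sum_t\phi_r(t)\gamma_t\), where
\(\phi_r(t)=z_r\epsilon_{r-t}\zeta_r^t\) with suitable unimodular \(z_r\) and
\(\zeta_r\).  Expanding the square shows that the vector
\(N^{-1}\sum_r\phi_r\in\mathbb C^q\) has squared norm at most \(S_q\).  After
averaging over \(r\), this arc therefore contributes at most
\[
 \frac{\sqrt{S_q}}N\Bigl(\sum_{t<q}|\gamma_t|^2\Bigr)^{1/2}
 =\frac qN\sqrt{\frac{S_q}q}
 \Bigl(\frac1q\sum_{t<q}|\gamma_t|^2\Bigr)^{1/2}.
\]
A shift of \(r\) gives the same estimate for every other arc.  Add the arcs,
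integrate over \(\theta\), and use \(\sqrt{S_q/q}\le7q^{-1/16}\).
\end{proof}

Let \(K\) be the largest integer with \((K+1)8^{K+1}\le n\).  For
\(1\le\kappa\le K\) put \(N_\kappa=8^\kappa\), and let
\(\epsilon^{(\kappa)}_r\) be the signs just constructed for \(N_\kappa\).
The polynomial
\[
 Z_\kappa=e^{3iN_\kappa\theta}V_{N_\kappa}
\]
has spectrum in \((N_\kappa,5N_\kappa)\), and its coefficients equal one on
\([2N_\kappa,4N_\kappa]\).  Label the outcomes by
\((a,b)\in\mathbb Z_{N_K}\times\mathbb Z_{K+1}\), so that
\(d=(K+1)8^K\le n\).  With \(\omega=e^{2\pi i/(K+1)}\), define
\begin{multline}
 H_{ab}(\theta)=\sum_{\kappa=1}^K\frac{\omega^{b\kappa}}{N_\kappa}
 \sum_{r\in\mathbb Z_{N_\kappa}}\epsilon_r^{(\kappa)}
 e^{2\pi iar/N_\kappa}\\
 \times Z_\kappa\Bigl(\theta-\frac{2\pi r}{N_\kappa}\Bigr),
\end{multline}
and obtain \(f_{ab}\) from \(H_{ab}\) by Eq.~\eqref{eq:edge}.

\emph{The classical width is bounded.}
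For any polynomial \(g\),
\begin{equation}
 \max_{a,b}|H_{ab}*g|\le\sum_\kappa|Z_\kappa|*\mathcal M_{N_\kappa}g,
 \label{eq:domination}
\end{equation}
where one need only sum over those \(\kappa\) for which the spectra of
\(Z_\kappa\) and \(g\) meet.  Write \(\tilde m=xy\) as above.  For \(p\ge0\),
let \(x^{(p)}\) and \(y^{(p)}\) be the parts of \(x\) and \(y\) with spectrum
in \([8^p-1,8^{p+1}-1)\).

Consider \(g=x^{(p)}y^{(l)}\) with \(l\le p\).  Its spectrum lies in
\([8^p-1,2\cdot8^{p+1})\), so only \(\kappa=p\) and \(\kappa=p+1\) can occur.
For such a \(\kappa\ge1\) take \(q=2^{p-l}\le N_\kappa/2\), and let
\[
 Y(\theta)=\max_{0\le\tau\le2\pi q/N_\kappa}|y^{(l)}(\theta+\tau)| .
\]
The fundamental theorem of calculus and Minkowski's inequality give
\[
 \|Y\|_2\le\|y^{(l)}\|_2+\frac{2\pi q}{N_\kappa}\|(y^{(l)})'\|_2
 \le(1+16\pi)\|y^{(l)}\|_2,
\]
because \(y^{(l)}\) has degree less than \(8^{l+1}\).  By Cauchy--Schwarz,
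the integral in Eq.~\eqref{eq:maximal} is at most \(\|x^{(p)}\|_2\|Y\|_2\).
The case \(l>p\) is symmetric.  Since \(\|Z_\kappa\|_1\le3\),
Eq.~\eqref{eq:domination} yields
\[
 \int\max_{a,b}|H_{ab}*\tilde m|
 \lesssim\sum_{p,l}\frac{\|x^{(p)}\|_2\|y^{(l)}\|_2}{2^{|p-l|/16}}
 \lesssim1 .
\]
The last step is Cauchy--Schwarz for each fixed value of \(p-l\).  By
Proposition~\ref{prop:classical} and Eq.~\eqref{eq:edge-classical},
\(w_\cl(f)\lesssim1\).

\emph{The quantum width is at least \(\sqrt K\).}
Let \(\Sigma\) be the union of the integer intervals
\([2N_\kappa,3N_\kappa)\).  For \(s\) in the \(\kappa\)th interval, let
\(h_s\in\mathbb C^d\) have the entries
\begin{equation}
 \hat H_{ab}(s)=\frac{\omega^{b\kappa}}{N_\kappa}
 \sum_{r\in\mathbb Z_{N_\kappa}}\epsilon_r^{(\kappa)}
 e^{2\pi i(a-s)r/N_\kappa}.
\end{equation}
Summation over \(b\) shows that vectors from different intervals are
orthogonal to each other and to \(\mathbf 1=(1,\ldots,1)\).  Within one
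interval, summation over \(a\) gives
\[
 \langle h_s,h_{s'}\rangle
 =\frac d{N_\kappa^2}\sum_re^{2\pi i(s-s')r/N_\kappa}
 =\frac d{N_\kappa}\,\delta_{ss'} .
\]
In particular \(\sum_{s\in\Sigma}\|h_s\|^2=Kd\).  The orthogonal vectors
\begin{equation}
 u_s=\frac{h_s}{\sqrt{2Kd}}\quad(s\in\Sigma),\qquad
 u_n=\frac{\mathbf 1}{\sqrt{2d}},
\end{equation}
with all other \(u_j=0\), thus define a state and a knob as in
Eq.~\eqref{eq:born}.  Measure in the standard basis of \(\mathbb C^d\).

The coefficients \(\hat f_{ab}(j)\) vanish for \(|j|\le n-5N_K\), and
\(n-5N_K\ge3N_K\).  In Eq.~\eqref{eq:quantum-score}, only the index pairs
\((s,n)\) and \((n,s)\) survive.  They give
\begin{equation}
 W_f(R)=\frac2{\sqrt{2Kd}\sqrt{2d}}\sum_{s\in\Sigma}\|h_s\|^2=\sqrt K .
\end{equation}
Constant curves score zero, and \(K\asymp\log n\).  This proves
Eq.~\eqref{eq:gap-many}.  The example uses a pure state and one maximal
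rank-one context, the very setting in which the frozen shadow is classical.

\subsection{Admissible beyond quantum}

Let \(K\) now be the largest integer with \(K2^{K+2}\le n\).  The
Rudin--Shapiro construction~\cite{rudin} provides signs \(\epsilon_s\) such
that
\begin{equation}
 \rho_\kappa(\theta)=2^{-\kappa/2}
 \sum_{2^\kappa\le s<2^{\kappa+1}}\epsilon_se^{2iKs\theta}
\end{equation}
satisfies \(|\rho_\kappa|\le\sqrt2\) for \(1\le\kappa\le K\).  Place these
polynomials at different positions of the knob by setting
\begin{equation}
 \sigma_\kappa(\theta)=F_K\Bigl(\theta-\frac{2\pi\kappa}K\Bigr),\qquad
 H=\sum_{\kappa=1}^K\sigma_\kappa\rho_\kappa .
\end{equation}
The term \(\sigma_\kappa e^{2iKs\theta}\) has spectrum in
\((2Ks-K,2Ks+K)\), and these intervals are disjoint.  Thus
\(H_\kappa=\sigma_\kappa\rho_\kappa\) has spectrum in
\begin{equation}
 \bigl((2^{\kappa+1}-1)K,\;(2^{\kappa+2}-1)K\bigr),
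 \label{eq:spectrum}
\end{equation}
and \(\|H\|_2^2=K\|F_K\|_2^2=(2K^2+1)/3\).  Since
\(\sum_\kappa\sigma_\kappa=K\), we also have \(|H|\le\sqrt2K\).  With \(f\)
as in Eq.~\eqref{eq:edge}, the correlation \(E=f/(2\sqrt2K)\) is therefore
admissible, and
\begin{equation}
 w_\adm(f)\ge\frac{\|f\|_2^2}{2\sqrt2K}
 =\frac{\|H\|_2^2}{\sqrt2K}\ge\frac{\sqrt2}3K .
 \label{eq:admissible-score}
\end{equation}

It remains to bound the quantum width.  One has
\[
 \hat f(j-k)=\hat H(j+n-k)+\overline{\hat H(k+n-j)} .
\]
The second matrix is the adjoint of the first.  Reversing the columns of the
first turns it into the Hankel matrix \(L=(\hat H(j+k))_{j,k=0}^n\).  By
Eq.~\eqref{eq:schur}, \(w_\qm(f)\le2\|L\|_S\).

Partition the indices into \(J_0=[0,2K)\) and \(J_l=[2^lK,2^{l+1}K)\) for
\(l\ge1\).  Consider the block \(J_p\times J_l\) with \(l\le p\).  By
Eq.~\eqref{eq:spectrum}, only those \(H_\kappa\) with \(|\kappa-p|\le1\)
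contribute to it.  Fix such a \(\kappa\) and a row \(j\).  At most
\(2^l+1\le2^{l+1}\) values of \(s\) satisfy \(|j+k-2Ks|<K\) for some
\(k\in J_l\).  Let \(\rho_{\kappa,j}\) consist of the terms of
\(\rho_\kappa\) with these values of \(s\).  Then, for all \(k\in J_l\),
\begin{equation}
 \hat H_\kappa(j+k)=\int
 \bigl(\rho_{\kappa,j}e^{-ij\theta}\bigr)\,e^{-ik\theta}\,
 \sigma_\kappa\,d\theta .
\end{equation}
The functions \(e^{2iKs\theta}\) are orthonormal for the probability measure
\(\sigma_\kappa\,d\theta\), because \(\sigma_\kappa\) has degree less than
\(K\).  For this measure the first factor has squared norm at most
\(2^{l+1-\kappa}\), and the second has norm one.  By (ii), the block has
Schur norm at most
\[
 \sum_{\kappa=p-1}^{p+1}2^{(l+1-\kappa)/2}\le5\cdot2^{-|p-l|/2}.
\]
The same final bound holds for \(l>p\), since \(L\) is symmetric.  Blocks
with a fixed value of \(p-l\) have disjoint rows and disjoint columns, so (i)
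gives
\begin{equation}
 w_\qm(f)\le2\|L\|_S\le10\sum_{t\in\mathbb Z}2^{-|t|/2}<60 .
\end{equation}
Together with Eq.~\eqref{eq:admissible-score} and \(K\asymp\log n\), this
proves the lower bounds in Eq.~\eqref{eq:gap-admissible}.  The proof of
Proposition~\ref{prop:main} is complete.

For Hankel matrices, the corresponding logarithmic upper bound goes back to
Peller~\cite{peller}.  The lacunary multipliers of
Refs.~\cite{bozejko,pisier} give a lower bound of order \(\sqrt{\log n}\).
The full logarithm is obtained here by giving each frequency scale its own
range of angles, while the Rudin--Shapiro factors make the interaction
between distant scales decay geometrically.

Aloy \textit{et al.}\ showed that every continuous response curve can be
approximated by quantum curves of sufficiently large spin~\cite{aloy}.  That
statement fixes the curve and lets the spin grow.
Equation~\eqref{eq:gap-admissible} compares the two bodies at the same spin.
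In that comparison, some admissible curves become quantum only when their
visibility is reduced to order \(1/\log n\).

\section{Conclusion}

A web of contexts is one way of separating classical, quantum, and admissible
probabilities.  A calibrated knob with a known bandwidth is another, and it
needs only one detector bank.  The three bodies coincide at \(n=0\).  The
classical body separates from the quantum body at \(n=1\).  The quantum body
separates from the admissible body at \(n=3\), whatever the number of
outcomes.

Beyond these thresholds both gaps are unbounded.  Quantum curves exceed
classical ones by a factor of order \(\log\log n\) with two outcomes and of
order \(\sqrt{\log n}\) with at least \(n\).  Admissible curves exceed both
by a factor of order \(\log n\).  The growth is slow, and the upper bounds
show that no choice of inequality makes it faster.  The leading constants
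are not determined here, nor is the dependence of the quantum--classical gap
on \(d\) between the two regimes.

These conclusions agree with the warning of Ref.~\cite{svozil} that a curve
alone proves nothing about its origin.  Calibration without a bandwidth
excludes no admissible curve, and neither does a bandwidth without
calibration.  With both, the motion of a single shadow can exclude every
classical model, and even every quantum one.

\end{document}
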